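\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\tK}{\tilde K}
\renewcommand{\Re}{\operatorname{Re}}

\title{A short proof of joint source and attenuation recovery in SPECT
from ballistic and single scattering data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In SPECT imaging, photons that have scattered once can be used together with
the ballistic ones to recover both the source and the attenuation. Courdurier,
Monard, Osses and Romero proved that, for small attenuations, the linearized
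problem is solved by a Neumann series. We give a shorter, self-contained proof
under the same hypotheses. First, we estimate weighted Radon transforms by
freezing the weight on dyadic arcs of directions and applying Plancherel's
theorem. Then we absorb every exponential factor of Novikov's formula into a
weight, so that this one estimate controls the linearized operator. Finally,
we deduce from the same estimate a Lipschitz stability result for the
nonlinear problem, which contains their local uniqueness theorem.
\end{abstract}

\section{Introduction}

\subsection{Previous results}

Single-Photon Emission Computed Tomography (SPECT) images a radioactive source
$f$ through a body with attenuation $a$. The photons that leave the body
without scattering measure the attenuated Radon transform $R_af$. When $a$ is
known, $f$ is given by the inversion formulas of Arbuzov, Bukhgeim and
Kazantsev \cite{ABK} and of Novikov \cite{Nov02}.

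Finding both $a$ and $f$ from $R_af$ is the \emph{identification problem}. Its
solution is not unique in general; see Stefanov \cite{Ste} for counterexamples
and local results, and \cite{HR,HHHJR} for uniqueness under structural
assumptions.

Courdurier, Monard, Osses and Romero \cite{CMOR} added the once scattered
photons to the data. Their main theorem \cite[Theorem~4]{CMOR} inverts the
linearized measurement operator, preconditioned by Novikov's formula, when $a$
is small in $H^2$ and $f$ is nonnegative, nonzero and H\"older continuous of
exponent $\alpha>1/2$. From it they deduce local uniqueness for a regularized
nonlinear problem \cite[Theorem~5]{CMOR}. An algebraic reconstruction method
for such data appears in \cite{Cue}. We know of no other proof of these
theorems.

The proof in \cite{CMOR} rests on an $L^2\to H^{1/2}$ estimate for Radon
transforms whose weight is H\"older continuous in the \emph{position}. That
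estimate \cite[Theorem~2]{CMOR} is quoted without proof from the work of
Rullg{\aa}rd (see \cite{Rul}). It is combined with a multiplication lemma in
$H^{1/2}$ and with second derivative bounds for the exponentials in Novikov's
formula.

\subsection{Our approach: using regularity in the direction}

Two observations make all three of these ingredients unnecessary. The first is
that the weights of the problem are also H\"older continuous in the
\emph{direction}, and for such weights the half-derivative gain takes a few
lines. A weight that is constant in the direction on each of $2^j$ arcs costs a
factor $2^{j/2}$, by Plancherel's theorem. Consecutive dyadic approximations
of a H\"older weight differ by $O(2^{-j\alpha})$, and
$\sum_j2^{j(1/2-\alpha)}$ converges. The second observation is that a function
of the line can be moved inside the line integral, where it becomes part of the
weight. We therefore multiply only H\"older functions, and no product in a
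fractional Sobolev space occurs. Beyond basic integration theory we use only
Plancherel's theorem and two Sobolev embeddings. No result of \cite{CMOR} is
assumed.

Several ideas are borrowed. From \cite{CMOR} we keep the splitting $L+Q$, the
Neumann series, the integration by parts in Proposition~\ref{prop:T}, the
control of line integrals by the $H^1$ norm, and the elementary bounds on the
focused transform. The closest precedent for Lemma~\ref{lem:key} is the
expansion of the weight in an angular Fourier series, due to Kunyansky
\cite{Kun} and developed in \cite{Nov14,GN,Gon}. The dyadic summation is the
one familiar from Bernstein's theorem on absolutely convergent Fourier series
\cite[Chapter~VI]{Zyg} and from Young's integral \cite{You}. For the nonlinear
problem we subtract two transport equations, as in \cite{Ste}.

Section~\ref{sec:model} introduces the operators and estimates them.
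Section~\ref{sec:IP} recalls the inverse problem. The two theorems are stated
and then proved in Section~\ref{sec:main}.

\section{Model description}\label{sec:model}

\subsection{Notation and functional framework}

We work in the setting of \cite{CMOR}. Let $K$ and $\tK$ be the closed discs
of radii $1$ and $2$ about the origin of $\R^2$, and write
$\theta^\perp=(-\theta_2,\theta_1)$ for $\theta\in S^1$. Fix $1/2<\alpha<1$
and a smooth real function $\varphi$, supported in $[-2,2]$ and equal to $1$ on
$[-1,1]$. Put $\chi(x)=\varphi(|x|)$.

The spaces $L^2(\tK)$, $H^2(\tK)$ and $C^\alpha(\tK)$ consist of real functions
on $\R^2$ that have the indicated regularity and are supported in $\tK$. A norm
without a subscript is an $L^2$ norm or the associated operator norm. The
$C^\alpha$ norm is the supremum norm plus the H\"older constant. We use the
Sobolev inequalities
\[
\|b\|_\infty\le C\|b\|_{H^1(\R)},\qquad
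\|a\|_{C^\alpha}\le C\|a\|_{H^2(\R^2)} .
\]
Positive constants $C$ and $c$ depend only on $\alpha$ and $\varphi$. A
constant $C_a$ may also depend, in a non-decreasing way, on $\|a\|_{H^2}$.

A \emph{weight} is a bounded measurable complex function on
$Z=\tK\times S^1\subset\R^4$. We denote by $|w|_\alpha$ its $C^\alpha$ norm on
$Z$, taken \emph{jointly in $(x,\theta)$}. This norm is submultiplicative, so
\begin{equation}\label{eq:alg}
|w_1w_2|_\alpha\le|w_1|_\alpha|w_2|_\alpha,\qquad
|e^w-1|_\alpha\le e^{|w|_\alpha}-1 .
\end{equation}
A weight that vanishes for $|x|=2$ extends by zero to $\R^2\times S^1$ with the
same norm, since the extension is its composition with the nearest point
projection onto $\tK$.

For $J\in L^2(\R\times S^1)$, let
$\hat J(\sigma,\theta)=\int e^{-i\sigma s}J(s,\theta)\,ds$ and define the
homogeneous $H^{1/2}$ norm by
\[
\|J\|_*^2=\frac1{8\pi^2}\int_{S^1}\int_\R
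|\sigma|\,|\hat J(\sigma,\theta)|^2\,d\sigma\,d\theta .
\]
The Hilbert transform $H$ acts in $s$ as the Fourier multiplier
$-i\operatorname{sgn}\sigma$.

\subsection{Integral operators of the model}

Throughout, $a\in H^2(\tK)$ and $g,v\in L^2(\tK)$.

\begin{definition}[Weighted Radon and beam transforms]
For a weight $w$, set
\[
I_wg(s,\theta)=\int_\R w(s\theta^\perp+t\theta,\theta)\,
g(s\theta^\perp+t\theta)\,dt,\qquad
Ba(x,\theta)=\int_0^\infty a(x+t\theta)\,dt .
\]
The weights $1$ and $e^{-Ba}$ give the Radon transform $R$ and the attenuated
Radon transform $R_a$.
\end{definition}

\begin{definition}[Photon density and focused transform]
Set
\begin{align*}
u[a,v](x,\theta)&=\int_0^\infty v(x-t\theta)\,
 e^{-\int_0^ta(x-\tau\theta)\,d\tau}\,dt,\\
w[a,v](x,\theta)&=-\int_0^\infty e^{-Ba(x-t\theta,\theta)}\,v(x-t\theta)\,dt
 =-e^{-Ba(x,\theta)}\,u[a,v](x,\theta),\\
M[a,v](x)&=\int_{S^1}u[a,v](x,\theta)\,d\theta .
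\end{align*}
\end{definition}

\begin{definition}[Novikov's operator]\label{def:nov}
Let $h=\frac12(I+iH)Ra$. For real $J\in L^2(\R\times S^1)$, set
\[
R_a^{-1}J(x)=\frac1{4\pi}\Re\operatorname{div}\int_{S^1}\theta^\perp
e^{Ba(x,\theta)}\,(e^{-h}He^hJ)(x\cdot\theta^\perp,\theta)\,d\theta .
\]
Since $Ba$ and $\Re h=Ra/2$ are bounded, the integral is locally square
integrable in $x$. Its divergence is taken in the sense of distributions.
\end{definition}

\begin{remark}
In \cite{CMOR} the same operator is written in terms of
$J^\perp(s,\theta)=J(-s,\theta^\perp)$; see Remark~1 and the proof of
Proposition~9 there. Undoing this change of variables reverses the signs of
both $H$ and the vector in the integrand, and it conjugates $h$. The real part
is therefore unchanged.
\end{remark}

\subsection{Elementary estimates for the integral operators}

The first lemma is the only place where half a derivative is gained.

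\begin{lemma}\label{lem:key}
For every weight $w$ and every $g\in L^2(\tK)$,
\[
\|I_wg\|\le C\|w\|_\infty\|g\|,\qquad \|Rg\|_*=\|g\|,\qquad
\|I_wg\|_*\le C|w|_\alpha\|g\| .
\]
\end{lemma}

\begin{proof}
The first bound is the Cauchy--Schwarz inequality on each chord of $\tK$. Next,
\begin{equation}\label{eq:slice}
\widehat{I_wg}(\sigma,\theta)
=\int_{\tK}e^{-i\sigma x\cdot\theta^\perp}w(x,\theta)g(x)\,dx .
\end{equation}
For $w=1$ this equals $\hat g(\sigma\theta^\perp)$, so $\|Rg\|_*=\|g\|$ is
Plancherel's identity in polar coordinates.

Suppose that $S^1$ is divided into $n$ arcs and that $m(x,\theta)=m_k(x)$ on
the $k$th arc. On that arc $I_mg=R(m_kg)$, hence
\begin{equation}\label{eq:step}
\|I_mg\|_*^2\le\sum_{k=1}^n\|R(m_kg)\|_*^2\le n\|m\|_\infty^2\|g\|^2 .
\end{equation}
Now let $|w|_\alpha<\infty$, and obtain $w_j$ from $w$ by rounding the polar
angle of $\theta$ down to a multiple of $2\pi2^{-j}$. Then \eqref{eq:step}
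applies to $w_0$ with $n=1$, and to $w_j-w_{j-1}$ with $n=2^j$. Since
$\|w_j-w_{j-1}\|_\infty\le(2\pi2^{-j})^\alpha|w|_\alpha$, telescoping gives,
for every $l$,
\[
\|I_{w_l}g\|_*\le
\Bigl(1+(2\pi)^\alpha\sum_{j\ge1}2^{j(1/2-\alpha)}\Bigr)|w|_\alpha\|g\|
=C|w|_\alpha\|g\| .
\]
As $w_l\to w$ uniformly, \eqref{eq:slice} shows that
$\widehat{I_{w_l}g}\to\widehat{I_wg}$ pointwise. Fatou's lemma finishes the
proof.
\end{proof}

To check the regularity of our weights, we note that moving $(x,\theta)$
amounts to moving $a$ rigidly.

\begin{lemma}\label{lem:lip}
The weights $Ba$ and $\eta(x,\theta)=h(x\cdot\theta^\perp,\theta)$ have
supremum norm and Lipschitz constant at most $C\|a\|_{H^2}$ on $Z$.
\end{lemma}

\begin{proof}
For $z=(x,\theta)\in Z$, put $a_z(s,t)=a(x+s\theta^\perp+t\theta)$. This
function is supported in the disc of radius $4$. Its derivatives with respect
to $x$ and to the polar angle of $\theta$ are $(\nabla a)_z$ and
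$(t\theta^\perp-s\theta)\cdot(\nabla a)_z$, and both have $H^1$ norm at most
$C\|a\|_{H^2}$. Thus, first for smooth $a$ and then by approximation,
\[
\|a_z\|_{H^1}=\|a\|_{H^1},\qquad
\|a_z-a_{z'}\|_{H^1}\le C\|a\|_{H^2}|z-z'| .
\]
Since $H$ commutes with translations,
\[
Ba(z)=\int_0^\infty a_z(s,t)\,dt\,\Big|_{s=0},\qquad
\eta(z)=\frac12(I+iH)\int_\R a_z(s,t)\,dt\,\Big|_{s=0}.
\]
These are two fixed linear functionals of $a_z$, and both are bounded in the
$H^1$ norm. Indeed, integration over a bounded interval of $t$ maps
$H^1(\R^2)$ boundedly to $H^1(\R)$, where $H$ and evaluation at $0$ are bounded.
\end{proof}

\begin{lemma}\label{lem:holder}
For $v\in C^\alpha(\tK)$,
\[
\bigl|w[a,v]\bigr|_\alpha+\bigl|u[a,v]\bigr|_\alpha\le C_a\|v\|_{C^\alpha},
\qquad
\|aM[a,v]\|_{C^\alpha}\le C_a\|a\|_{H^2}\|v\|_{C^\alpha}.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:lip} and \eqref{eq:alg}, the function $G=e^{-Ba}v$ has
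$C^\alpha$ norm at most $C_a\|v\|_{C^\alpha}$ on $Z$, and hence on
$\R^2\times S^1$. On $Z$ we have
$w[a,v](x,\theta)=-\int_0^4G(x-t\theta,\theta)\,dt$, and the maps
$(x,\theta)\mapsto(x-t\theta,\theta)$, $0\le t\le4$, are uniformly Lipschitz.
This bounds $w[a,v]$. Multiplying by $-e^{Ba}$ bounds $u[a,v]$. Integrating in
$\theta$ and multiplying by $a$ gives the last estimate.
\end{proof}

The remaining terms are compared with a single positive operator. For
$g\in L^2(\tK)$ and $x\in\tK$, let
\[
Pg(x)=\int_{S^1}\int_0^4|g(x+t\theta)|\,dt\,d\theta
=\int_{\tK}\frac{|g(y)|}{|x-y|}\,dy .
\]
The first expression and Minkowski's inequality give
\begin{equation}\label{eq:P}
\|Pg\|_{L^2(\tK)}\le8\pi\|g\|,
\end{equation}
and the second gives $Pg\ge\frac14\|g\|_{L^1}$. The exponential in the
definition of $u[a,g]$ lies between $e^{-4\|a\|_\infty}$ and
$e^{4\|a\|_\infty}$. Therefore, on $\tK$,
\begin{equation}\label{eq:M}
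|M[a,g]|\le C_aPg,\qquad\text{and}\qquad
M[a,g]\ge C_a^{-1}\|g\|_{L^1}\quad\text{if }g\ge0 .
\end{equation}

\section{Inverse problem}\label{sec:IP}

\subsection{Measurements}

Let $v\in C^\alpha(\tK)$. Along each directed line, $u=u[a,v]$ is the solution
of
\begin{equation}\label{eq:transport}
\theta\cdot\nabla_xu+au=v
\end{equation}
that vanishes before the line enters $\tK$. After the line leaves $\tK$, it
equals $R_av$. In the model of \cite{CMOR}, scattering is isotropic and
proportional to the attenuation. The once scattered photons then have source
$aM[a,f]$, up to a known constant that we normalize to $1$. The data are given
by the albedo operator
\[
\A[a,f]=(\A_0[a,f],\A_1[a,f])=\bigl(R_af,\ R_a(aM[a,f])\bigr).
\]

\subsection{The linearized inverse problem}

Fix $f\in C^\alpha(\tK)$ and abbreviate
\begin{gather*}
M=M[a,f],\qquad T_v=\chi R_a^{-1}\varphi I_{w[a,v]},\\
\partial_aM\,g(x)=-\int_{S^1}\int_0^\infty f(x+t\theta)\,
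e^{-\int_0^ta(x+\tau\theta)\,d\tau}\int_0^tg(x+s\theta)\,ds\,dt\,d\theta .
\end{gather*}

\begin{definition}[{\cite[Definition~7]{CMOR}}]\label{def:LQ}
For $(\delta a,\delta f)\in L^2(\tK)\times L^2(\tK)$, set
\[
L\begin{pmatrix}\delta a\\ \delta f\end{pmatrix}
=\begin{pmatrix}T_f\delta a+\delta f\\ M\delta a\end{pmatrix},\qquad
Q\begin{pmatrix}\delta a\\ \delta f\end{pmatrix}
=\begin{pmatrix}0\\ T_{aM}\delta a+a\,\partial_aM\,\delta a+aM[a,\delta f]
\end{pmatrix}.
\]
\end{definition}

For functions supported in $K$, the operator $L+Q$ is obtained by applying
$\chi R_a^{-1}\varphi$ to the formal differential of $\A$ at $(a,f)$. Novikov's
identity $R_a^{-1}R_a=I$ is needed for this interpretation, but it is not used
in any proof below.

\section{Main Results and Proofs}\label{sec:main}

\subsection{Main Theorems}

In this section $f\in C^\alpha(\tK)$ satisfies $f\ge0$ and $f\not\equiv0$. The
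attenuation will be required to be small compared with
\[
\mu=\|f\|_{L^1}/\|f\|_{C^\alpha}.
\]
On the disc of radius $\bigl(\|f\|_\infty/(2\|f\|_{C^\alpha})\bigr)^{1/\alpha}$
about a maximum point of $f$ we have $f\ge\|f\|_\infty/2$. Since $\tK$ has area
$4\pi$, it follows that
\begin{equation}\label{eq:mu}
\pi\Bigl(\frac{\|f\|_\infty}{2\|f\|_{C^\alpha}}\Bigr)^{1+2/\alpha}
\le\mu\le4\pi .
\end{equation}

We first bound the terms of $L$ and $Q$ that contain Novikov's operator.

\begin{proposition}\label{prop:T}
For $a\in H^2(\tK)$ and $v\in C^\alpha(\tK)$, the operator $T_v$ is bounded on
$L^2(\tK)$, and $\|T_v\|\le C_a\|v\|_{C^\alpha}$.
\end{proposition}

This leads directly to the inversion of the linearized problem.

\begin{theorem}\label{thm:linear}
For every $a\in H^2(\tK)$, the operators $L$ and $Q$ are bounded on
$L^2(\tK)\times L^2(\tK)$, and $L$ has the bounded inverse
\begin{equation}\label{eq:Linv}
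L^{-1}\begin{pmatrix}g_1\\ g_2\end{pmatrix}
=\begin{pmatrix}g_2/M\\ g_1-T_f(g_2/M)\end{pmatrix}.
\end{equation}
There is $c>0$ such that, whenever $\|a\|_{H^2}<c\mu$, the operator $L+Q$ is
invertible and
\[
(L+Q)^{-1}=\sum_{k=0}^\infty(-L^{-1}Q)^kL^{-1},\qquad
\|(L+Q)^{-1}\|\le2\|L^{-1}\| .
\]
The series converges in operator norm.
\end{theorem}

By \eqref{eq:mu}, the threshold $c\mu$ may be replaced by a positive number
that depends on $f$ only through $\|f\|_\infty$ and $\|f\|_{C^\alpha}$. So
Theorem~\ref{thm:linear} contains all of \cite[Theorem~4]{CMOR}. Our threshold
is moreover unchanged when $f$ is multiplied by a positive constant.

The same lemmas handle the nonlinear problem without any linearization.

\begin{theorem}\label{thm:nonlinear}
There are $c,C>0$ such that, if $a,a_1\in H^2(\tK)$ have $H^2$ norms less than
$c\mu$ and $f_1\in C^\alpha(\tK)$, then
\[
\|f\|_{C^\alpha}\|a_1-a\|+\|f_1-f\|
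\le\frac C\mu\sum_{i=0}^1\bigl\|\A_i[a_1,f_1]-\A_i[a,f]\bigr\|_* .
\]
\end{theorem}

\begin{remark}
The local uniqueness result \cite[Theorem~5]{CMOR} concerns the map
$(a,f)\mapsto\A[F_\epsilon a,F_\epsilon f]$. Here $F_\epsilon$ is a bounded,
injective, positivity preserving linear map from $L^2$ of a smaller disc into
$H^2(K)$. That result follows by applying Theorem~\ref{thm:nonlinear} to the
images under $F_\epsilon$ and then using injectivity. Its hypotheses that
$f_1-f$ be small and that the perturbations lie in a special set are not needed.
\end{remark}

\subsection{Proofs}

\begin{proof}[\bf Proof of Proposition~\ref{prop:T}]
With $\eta$ as in Lemma~\ref{lem:lip}, introduce the weights
\[
p=e^{Ba-\eta},\qquad p'=\theta^\perp\cdot\nabla_xp,\qquad
q=e^\eta\,\varphi(x\cdot\theta^\perp)\,w[a,v].
\]
By Lemmas~\ref{lem:lip} and \ref{lem:holder}, $p$ is Lipschitz and
\[
|p|_\alpha+\|p'\|_\infty\le C_a,\qquad |q|_\alpha\le C_a\|v\|_{C^\alpha}.
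\]
Let $g\in L^2(\tK)$. The factor $e^\eta\varphi(x\cdot\theta^\perp)$ is constant
along each line of direction $\theta$, so $e^h\varphi I_{w[a,v]}g=I_qg$. Take a
real $\psi_0\in C_c^\infty(\R^2)$ and put $\psi=\chi\psi_0$.
Definition~\ref{def:nov} gives
\begin{align*}
4\pi\langle T_vg,\psi_0\rangle
&=-\Re\int_{S^1}\int_{\tK}(HI_qg)(x\cdot\theta^\perp,\theta)\;
 p\;\theta^\perp\!\cdot\nabla\psi\,dx\,d\theta\\
&=\Re\int_{S^1}\int_\R(HI_qg)\,
 \bigl(I_{p'}\psi-\partial_sI_p\psi\bigr)\,ds\,d\theta .
\end{align*}
For the second line we wrote $x=s\theta^\perp+t\theta$ and integrated the
identity $p\,\partial_s\psi=\partial_s(p\psi)-p'\psi$ in $t$. This is
legitimate because $p\psi$ is Lipschitz and compactly supported. Plancherel's
theorem in $s$, the Cauchy--Schwarz inequality and Lemma~\ref{lem:key} now give
\[
|\langle T_vg,\psi_0\rangle|
\le C\bigl(\|I_qg\|\,\|I_{p'}\psi\|+\|I_qg\|_*\|I_p\psi\|_*\bigr)
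\le C_a\|v\|_{C^\alpha}\|g\|\,\|\psi_0\| .
\]
Thus $T_vg$ lies in $L^2$ with the stated bound. It is supported in $\tK$
because $\chi$ is.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:linear}]
By \eqref{eq:M}, we have $C_a^{-1}\|f\|_{L^1}\le M\le C_a\|f\|_\infty$ on
$\tK$. With Proposition~\ref{prop:T}, this shows that $L$ and the operator
\eqref{eq:Linv} are bounded, and substitution shows that they are inverse to
each other. For $(\delta a,\delta f)=L^{-1}(g_1,g_2)$, the same bounds and
$\mu\le4\pi$ give
\begin{equation}\label{eq:Lbound}
\|f\|_{C^\alpha}\|\delta a\|+\|\delta f\|
\le\|g_1\|+C_a\mu^{-1}\|g_2\|\le C_a\mu^{-1}\|(g_1,g_2)\| .
\end{equation}

We turn to $Q$. Proposition~\ref{prop:T} and Lemma~\ref{lem:holder} give
$\|T_{aM}\|\le C_a\|a\|_{H^2}\|f\|_{C^\alpha}$. On $\tK$, the definition of
$\partial_aM$ and \eqref{eq:M} give
\[
|\partial_aM\,\delta a|\le C_a\|f\|_\infty P\delta a,\qquad
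|M[a,\delta f]|\le C_aP\delta f .
\]
Using \eqref{eq:P} and $\|a\|_\infty\le C\|a\|_{H^2}$, we obtain, for all
$(\delta a,\delta f)$,
\begin{equation}\label{eq:Qbound}
\|Q(\delta a,\delta f)\|
\le C_a\|a\|_{H^2}\bigl(\|f\|_{C^\alpha}\|\delta a\|+\|\delta f\|\bigr).
\end{equation}

Together, \eqref{eq:Lbound} and \eqref{eq:Qbound} give
$\|QL^{-1}\|\le C_a\|a\|_{H^2}/\mu$. If $\|a\|_{H^2}<c\mu$ with
$c\le1/(4\pi)$, then $\|a\|_{H^2}<1$ and so $C_a\le C$. Decreasing $c$, we get
$\|QL^{-1}\|\le1/2$. Hence $L+Q=(I+QL^{-1})L$ has the inverse
\[
L^{-1}\sum_{k=0}^\infty(-QL^{-1})^k=\sum_{k=0}^\infty(-L^{-1}Q)^kL^{-1},
\]
whose norm is at most $2\|L^{-1}\|$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:nonlinear}]
Take $c\le1/(4\pi)$, so that both attenuations have $H^2$ norm less than $1$.
The constants $C$ below do not depend on $c$. Let $E$ be the sum in the
statement, and put
\[
\delta a=a_1-a,\qquad \delta f=f_1-f,\qquad M_1=M[a_1,f_1],\qquad
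N=\|f\|_{C^\alpha}\|\delta a\| .
\]
For $v,v_1\in C^\alpha(\tK)$, equation \eqref{eq:transport} shows that
$U=u[a_1,v_1]-u[a,v]$ satisfies
\begin{equation}\label{eq:diff}
\theta\cdot\nabla_xU+a_1U=(v_1-v)-u[a,v]\,\delta a .
\end{equation}
Integrating over whole lines with the factor $k=e^{-Ba_1}$, we find
\[
R_{a_1}v_1-R_av=R(v_1-v)+I_{k-1}(v_1-v)-I_{k\,u[a,v]}\,\delta a .
\]
Lemma~\ref{lem:lip} and \eqref{eq:alg} give $|k-1|_\alpha\le Cc$. For small
$c$, Lemmas~\ref{lem:key} and \ref{lem:holder} therefore imply
\[
\|v_1-v\|\le2\|R_{a_1}v_1-R_av\|_*+C\|v\|_{C^\alpha}\|\delta a\| .
\]
We apply this to $(v,v_1)=(f,f_1)$ and to $(v,v_1)=(aM,a_1M_1)$. By
Lemma~\ref{lem:holder},
\begin{equation}\label{eq:two}
\|\delta f\|\le2E+CN,\qquad \|a_1M_1-aM\|\le2E+Cc\mu N .
\end{equation}

Next, take $(v,v_1)=(f,f_1)$ in \eqref{eq:diff}, solve along the line up to
$x\in\tK$, and integrate in $\theta$. This gives
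$|M_1-M|\le C(P\delta f+\|f\|_\infty P\delta a)$ on $\tK$. By \eqref{eq:P} and
\eqref{eq:two},
\[
\|a_1(M_1-M)\|\le Cc\mu\,(\|\delta f\|+N)\le CE+Cc\mu N .
\]
Finally, $M\delta a=(a_1M_1-aM)-a_1(M_1-M)$, so \eqref{eq:M} yields
\[
\mu N=\|f\|_{L^1}\|\delta a\|\le C\|M\delta a\|\le CE+Cc\mu N .
\]
For small $c$ the last term is absorbed, and $N\le CE/\mu$. The bound on
$\|\delta f\|$ follows from \eqref{eq:two} and $\mu\le4\pi$.
\end{proof}

\end{document}
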